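# On the Exact Power of QBF Preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantified Boolean formulas (QBFs) are usually preprocessed before they are solved, so a certificate has to account for the preprocessing. For true formulas this is achieved by the QRAT format, whose proofs may introduce arbitrary clauses and new variables. This paper asks whether so much strength is needed, and answers by determining the power of preprocessing itself. On the positive side, clause elimination, addition of implied clauses and logarithmically many universal expansions polynomially simulate all QRAT satisfaction proofs. Hence QRAT is the weakest format that can certify these techniques. With a SAT oracle, the same techniques solve a true QBF in polynomial size exactly when it has a winning strategy of polynomial circuit size. On the negative side, we give true $\forall\exists$ formulas with $n$ universal variables whose smallest QRAT satisfaction proofs, with $r$ existential variables in use at a time, have size $2^{\Theta(n/r)}$. The lower bound allows unrestricted clause addition and deletion, and survives a SAT oracle. It shows that logarithmically many expansions are also necessary.

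## 1 Introduction

Preprocessing lets QBF solvers decide many more instances, and certificates make their answers trustworthy. Janota, Grigore and Marques-Silva [19] showed how to have both. For true formulas they proved that term-resolution cannot keep up with preprocessing, and they reconstructed models instead, although checking a model is coNP-complete. They asked for polynomially verifiable certificates for true formulas, and for a treatment of universal expansion.

The QRAT format of Heule, Seidl and Biere [18] provides both. However, a QRAT satisfaction proof may add any clause and any number of new variables, which makes it as strong as extended resolution. A preprocessor appears to do much less: it adds clauses that are implied, removes clauses that are redundant, and occasionally expands a variable. One could therefore hope for a weaker format that still certifies preprocessing. One could also hope for lower bounds that show what preprocessing cannot do. The obstacle to the latter is deletion: even in propositional logic, no superpolynomial lower bound is known for redundancy-based proofs without new variables once clauses may be deleted freely [9, 15].

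This paper settles both matters for true QBFs. The dividing line is the number of universal expansions (Table 1).

| Expansions | Redundancy checked by | Strength on true QBFs |
|---|---|---|
| at most $(\frac12-\varepsilon)\log n$ | unit propagation or SAT oracle | exponential lower bound |
| logarithmic in the certificate size | unit propagation | equivalent to QRAT |
| logarithmic in the certificate size | SAT oracle | equivalent to circuit models |

*Table 1. The power of preprocessing.*

The paper contributes:

- an unconditional exponential lower bound for QRAT satisfaction proofs with few variables, together with a matching upper bound (Section 4);
- a converse to certificate reconstruction, which turns every certificate into a preprocessing run that solves the formula (Section 5);
- the consequences that QRAT is the weakest format that supports reconstruction, and that preprocessing with a SAT oracle is polynomially bounded if and only if $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$ (Section 5.5).

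All results concern true formulas. The corresponding lower bound for refutations, which includes the propositional problem above, is not proved here.

## 2 Preliminaries

A *clause* is a set of literals with no complementary pair, and a *matrix* is a multiset of clauses. A *QCNF* is a closed formula $\mathcal P.\,\phi$ with prefix $\mathcal P$ and matrix $\phi$. A variable of $\mathcal P$ need not occur in $\phi$. A *block* is a maximal segment of $\mathcal P$ with one quantifier, and the order inside a block is immaterial. As usual, input formulas end with an existential block.

A literal $k$ is *outer* to a literal $l$ if their variables differ and the block of $k$ is not to the right of the block of $l$. Logarithms are binary.

### 2.1 Asymmetric Tautologies

For a set of literals $C$ we write $\phi\vdash_1 C$ if $C$ contains a complementary pair, or if unit propagation on $\phi$ reaches a conflict once all literals of $C$ are set to false. Such a $C$ is an *asymmetric tautology* (AT) with respect to $\phi$.

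A *derivation* from $\phi$ is a sequence of clauses, each an AT with respect to $\phi$ and the earlier clauses. Up to a polynomial, this is the same as a resolution derivation with weakening. Whenever a construction below produces a tautology, it is discarded.

**Observation 1.** *Suppose $\phi\vdash_1 C$.*

1. *This remains true after substituting constants or literals for variables.*
2. *For any clause $K$, it remains true after replacing $C$ by $K\lor C$ and any number of clauses $E\in\phi$ by $K\lor E$.*

The second part holds because the two matrices coincide once $K$ is set to false.

### 2.2 Term-Resolution

We need only two properties of term-resolution proofs. Each leaf is a term that contains a literal of every clause. Moreover, every assignment to the universal variables satisfies all the universal literals of some leaf [19, proof of Proposition 1].

### 2.3 Models

A *definition* of a variable $g$ states that $g$ is a given Boolean function of some other variables, its *inputs*. It is encoded with one clause for each assignment to the inputs. Hence two clauses of a definition that contain $g$ with opposite signs clash on an input. Definitions have at most two inputs unless stated otherwise.

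**Definition 1 (Model and Certified Model).** A *model* of $\mathcal P.\,\phi$ consists of

- a sequence $\Delta$ of definitions of fresh variables, called *gates*, whose inputs are universal variables or earlier gates, and
- for each existential variable $e$, a gate $g_e$ that depends only on universal variables to the left of $e$,

such that $\Delta\models M(\phi)$, where $M$ substitutes $g_e$ for each $e$. The model is *certified* if it comes with a derivation from $\Delta$ that contains every clause of $M(\phi)$.

Thus a model is a winning strategy written as a circuit. A certified model adds an extended resolution proof that the strategy wins, and can be checked in polynomial time.

For a gate $g$ we write $B(g)$ for the first existential block that lies to the right of all universal variables on which $g$ depends.

## 3 QBF Preprocessing Techniques

For a clause $D$ and a literal $l$, let $O(D,l)$ be the set of literals of $D$ that are outer to $l$. We consider four preprocessing rules.

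**(A)** *AT addition.* Add a clause that is an AT with respect to the matrix.

**(E)** *AT elimination.* Remove a clause that is an AT with respect to the other clauses.

**(Q)** *QRAT elimination* [18]. Remove a clause $C$ that has an existential literal $l$ with the following property: for every remaining clause $D$ containing $\bar l$, the set $C\cup O(D,l)$ is an AT with respect to the remaining clauses. We call these clauses $D$ the *partners* of $C$. *Blocked clause elimination* (BCE) [7] is the case where all the sets $C\cup O(D,l)$ are tautologies.

**(X)** *Universal expansion* [8]. Let the formula be $\mathcal P_1\forall u\,\mathcal P_2.\,\phi$. Replace each variable $w$ of $\mathcal P_2$ by two adjacent copies $w^0,w^1$ with the same quantifier. Any universal $w$ may instead be *shared*, meaning that $w^0=w^1=w$. Delete $u$ and replace the matrix by
$$\phi[0/u,\ w^0/w]\ \land\ \phi[1/u,\ w^1/w].$$

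Rule (X) applies the identity $\forall u\,\Psi\equiv\Psi[0/u]\land\Psi[1/u]$ and returns to prenex form. All four rules preserve the truth value. A certificate for a true formula may also use two further rules.

**(A\*)** Add an arbitrary clause.

**(N)** Insert a new variable anywhere in the prefix.

**Definition 2 (Traces).** A *trace* is a sequence of QCNFs, each obtained from the previous one by one of the six rules. Its *size* is the total length of its formulas. It *solves* its first formula if its last matrix is empty.

- A *preprocessing run* is a trace that uses only (A), (E), (Q) and (X).
- A *QRAT satisfaction proof* is a solving trace that does not use (X).
- In a *semantic* trace, $\vdash_1$ is replaced by $\models$ in the rules. That is, redundancy is checked by a SAT oracle.

The remaining rules of QRAT add a clause or remove a universal literal from a clause, so they are covered by (A\*) and (E). Unit propagation, subsumption, self-subsumption, pure literals, variable elimination and equivalent literal substitution can all be expressed in QRAT without new variables [18]. Hence traces cover every technique treated in [19].

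## 4 Limitations

This section shows that a trace must keep many variables in use at the same time, whatever clauses it adds or removes. We use two known results.

**Fact 1** ([3] with [1]). *There is a constant $\gamma>0$ such that, for infinitely many $m$, some unsatisfiable Tseitin formula $F(z_1,\dots,z_m)$ on a 3-regular graph with $m$ edges has a nonempty family $\mathcal H$ of partial assignments with these properties:*

- *no member of $\mathcal H$ falsifies a clause of $F$;*
- *$\mathcal H$ is closed under subassignments;*
- *a member with fewer than $\gamma m$ variables can be extended within $\mathcal H$ to any further variable.*

**Fact 2** (switching lemma [17, 2]). *There is a constant $c_0\ge1$ with the following property. Take a CNF of width $w$. Independently leave each variable unassigned with probability $p$, and otherwise give it a random value. Then the probability that the result has no decision tree of depth $d$ is at most $(c_0pw)^d$.*

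Let $n=m^2$, and let $X=\{x_{i,j}\}$ be an $m\times m$ array of universal variables. We read the parity of row $i$ as the value of $z_i$. The existential player must name a clause of $F$ that is falsified, and exhibit the three parities involved.

Formally, list the clauses of $F$ as $F_\kappa$ for $\kappa\in\{0,1\}^\lambda$, with repetitions, where $\lambda=\log m+O(1)$. For $a\in\{1,2,3\}$, suppose the $a$-th literal of $F_\kappa$ is false when $z_{i(\kappa,a)}=b(\kappa,a)$. The existential variables are a vector $\sigma$ of $\lambda$ bits and the variables $p_{a,j}$ for $1\le j\le m$. Put $p_{a,0}=0$. The formula $\Phi_n$ has the prefix $\forall X\,\exists\sigma\,\exists p$, and its matrix consists of the clauses expressing

$$\sigma=\kappa\ \to\ p_{a,j}=p_{a,j-1}\oplus x_{i(\kappa,a),j},\tag{1}$$
$$\sigma=\kappa\ \to\ p_{a,m}=b(\kappa,a).\tag{2}$$

It has $O(n)$ clauses and $3m+\lambda$ existential variables. It is true because $F$ is unsatisfiable.

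**Theorem 1.** *There is a constant $c>0$ such that the following holds for all large $n$. Consider a semantic trace that starts from $\Phi_n$ and ends either in the empty matrix or in a formula for which a term-resolution proof is given. Suppose the total size is $S$, and no matrix contains more than $r$ existential variables. Then*
$$\log S\ \ge\ c\cdot\min\Big\{\frac nr,\ \frac{\sqrt n}{\log n}\Big\}.$$

The proof reads the trace backwards. Each step turns a solution of the later matrix into one of two candidate solutions of the earlier matrix, and the two candidates do not depend on $X$. We isolate this property first.

**Lemma 1.** *Under the hypotheses of Theorem 1 there are CNFs $\Gamma_0,\dots,\Gamma_T$ with these properties:*

1. *$\Gamma_0$ is the matrix of $\Phi_n$, and $\Gamma_T$ is empty.*
2. *There are at most $3S$ CNFs and at most $3S$ distinct clauses. Each CNF has at most $r+1$ variables outside $X$.*
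3. *For every $t\ge1$ and every assignment $y$ to the variables of $\Gamma_t$ outside $X$, there are assignments $y',y''$ such that, for all assignments $x$ to $X$,*
$$\Gamma_t(x,y)\ \Longrightarrow\ \Gamma_{t-1}(x,y')\lor\Gamma_{t-1}(x,y'').$$

*Proof.* Take the matrices of the trace. Replace each copy of a universal variable by its original, and each universal variable introduced by (N) by $0$. When an earlier matrix has existential variables that $y$ does not assign, set them to $0$.

For (A), (A\*), (E) and (N), take $y'=y''=y$.

For (Q), take $y'=y$, and obtain $y''$ from $y$ by making $l$ true. Suppose $(x,y)$ satisfies the remaining clauses but not $C$. Then it satisfies $O(D,l)$ for every partner $D$, so $(x,y'')$ satisfies all the clauses.

For (X), let $y'$ and $y''$ read the values of the copies $e^0$ and $e^1$, respectively. The first works when $u=0$ and the second when $u=1$.

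It remains to handle a trace that ends in a matrix $\Gamma$ with a term-resolution proof. Let the leaves be $T_1,\dots,T_q$, and let $N_i$ be the clause that negates the universal literals of $T_i$. With a fresh variable $f$, put
$$\Gamma^{(i)}=(f\lor\Gamma)\land\big(\bar f\lor(N_1\land\dots\land N_i)\big),$$
distributed into CNF. Append $\Gamma^{(q)},\dots,\Gamma^{(0)}$ and the empty CNF to the sequence.

By Section 2.2, $N_1\land\dots\land N_q$ is unsatisfiable, so $\Gamma^{(q)}$ implies $\Gamma$. A solution of $\Gamma^{(i-1)}$ either solves $\Gamma^{(i)}$ or falsifies $N_i$. In the latter case, $f=0$ together with the existential literals of $T_i$ solves $\Gamma^{(i)}$. Finally, $f=1$ always solves $\Gamma^{(0)}$. ∎

*Proof of Theorem 1.* Put $L=\log S$. We may assume $L\le c_1m/\log m$ for a small constant $c_1$, since otherwise there is nothing to prove. Set
$$w=\lceil6L\rceil,\qquad p=\frac1{2c_0w},\qquad d=r+\lceil L\rceil+6.$$

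We choose a random restriction $\rho$ of $X$ in two stages. The first stage leaves each variable unassigned with probability $1/2$. The second leaves each surviving variable unassigned with probability $p$. All assigned values are uniformly random. We bound the probabilities of three bad events.

- Some clause with more than $w$ literals over $X$ is not satisfied in the first stage. This has probability at most $3S(3/4)^w\le3/S$.
- The first event does not occur, but for some $t$ and $y$ the function $\Gamma_t(\cdot,y)$ has no decision tree of depth $d$ under $\rho$. After the first stage these functions are CNFs of width $w$. By Fact 2, the probability is at most $3S\cdot2^{r+1}\cdot2^{-d}<1/4$.
- Some row has fewer than $mp/4$ unassigned variables. By the Chernoff bound this has probability at most $me^{-mp/16}$, which is at most $1/m$ if $c_1$ is small enough.

Fix a $\rho$ for which none of these events occurs. A partial assignment $\alpha$ to the remaining variables *determines* $z_i$ if it completes row $i$. Call $\alpha$ *good* if the values it determines form a member of $\mathcal H$. Subassignments of good assignments are good.

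A good $\alpha$ with fewer than $\gamma m\cdot mp/4$ variables determines fewer than $\gamma m$ of the $z_i$. It can therefore be extended to any further variable while staying good. Indeed, if that variable completes a row, its value can be chosen so that the parity of the row is the one supplied by Fact 1.

Suppose for a contradiction that $3d\le\gamma m^2p/4$. We show, for $t=T,\dots,0$, that there are an assignment $y$ and a good $\alpha$ with at most $d$ variables such that $\Gamma_t(x,y)$ is true for every $x$ extending $\rho$ and $\alpha$.

For $t=T$ take $\alpha$ empty. Given $y$ and $\alpha$ for $t$, take $y',y''$ from Lemma 1. Walk down the decision trees of $\Gamma_{t-1}(\cdot,y')$ and $\Gamma_{t-1}(\cdot,y'')$, extending $\alpha$ so that it stays good. This is possible because at most $3d$ variables are assigned in total. By property 3, one of the two leaves reached is labelled true. Keep that candidate, and keep only the variables on the path to that leaf. This proves the claim for $t-1$.

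For $t=0$, let $\kappa$ be the value that $y$ gives to $\sigma$. By (1) and (2), every $x$ extending $\rho$ and $\alpha$ has row parities that falsify $F_\kappa$. Hence $\alpha$ determines the three variables of $F_\kappa$ and falsifies that clause. This contradicts goodness.

Therefore $3d>\gamma m^2p/4=\Omega(n/L)$. Since $r\ge3m$ and $L\le m$, we have $d\le2r$. It follows that $rL=\Omega(n)$. ∎

The bound is attained without an oracle.

**Proposition 1.** *For $1\le\ell\le m$, the formula $\Phi_n$ has a QRAT satisfaction proof of size $2^{O(\ell)}n^{O(1)}$ with $O(n/\ell+m\log m)$ existential variables.*

*Proof.* Using (N) and (A\*), add three groups of definitions in the innermost block.

First, define the parities of the first $\ell,2\ell,\dots,m$ entries of each row. Each is defined from the previous one and at most $\ell$ entries, and the last one in row $i$ is $z_i$.

Second, add $O(m\log m)$ gates over the $z_i$ with which $F$ can be refuted. Place the vertices of the graph at the leaves of a balanced binary tree. For each tree node, list the edge endpoints at the vertices below it in order of edge number, and define the prefix parities of the corresponding variables. Steps of constant size show that each prefix parity is the sum of the matching prefix parities at the two children. Thus $F$ implies that the total at the root is the sum of the vertex charges, which is $1$. But at the root every edge is listed twice in a row, so the total is $0$.

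Third, with $O(m\log m)$ more gates, define for each $\kappa$ whether $F_\kappa$ is falsified, and define $\sigma$ as the least such $\kappa$.

By Observation 1, the refutation of $F$ gives a derivation that some $F_\kappa$ is falsified, and hence that $F_\sigma$ is. For each $\kappa$ and $a$, the clauses (1) show under $\sigma=\kappa$ that the variables $p_{a,j}$ agree with the stored parities of row $i(\kappa,a)$. This takes $2^{O(\ell)}$ steps per group of $\ell$ entries. Together these derivations give the clauses (2).

Remove (2), and then the derived clauses in reverse order, using (E). Remove the clauses (1) by BCE on $p_{a,j}$, for $j=m,\dots,1$. Finally, remove the definitions by BCE in reverse order. ∎

An expansion at most doubles the number of existential variables. Theorem 1 and Proposition 1 therefore give the following.

**Corollary 1.**

1. *There is a constant $C$ such that, for $C\sqrt n\log n\le r\le n/\log n$, the smallest QRAT satisfaction proof of $\Phi_n$ with at most $r$ existential variables in use at a time has size $2^{\Theta(n/r)}$.*
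2. *Without new variables, QRAT satisfaction proofs of $\Phi_n$ have size $2^{\Omega(\sqrt n/\log n)}$. With new variables they have polynomial size.*
3. *Fix $0<\varepsilon<1/2$. Preprocessing $\Phi_n$ with at most $(\frac12-\varepsilon)\log n$ expansions, and then proving the result by term-resolution, takes size $2^{\Omega(n^\varepsilon)}$.*

*All three lower bounds hold in the presence of a SAT oracle.*

## 5 Certificate Reconstruction and Its Converse

We now show that a constant factor more expansions remove these limitations entirely.

**Theorem 2.** *For a true QCNF $\Phi$, each of the following can be computed in polynomial time from any other:*

- *(a) a preprocessing run that solves $\Phi$;*
- *(b) a QRAT satisfaction proof of $\Phi$;*
- *(c) a certified model of $\Phi$.*

*A certified model with $s$ gates gives a run with at most $2\lceil\log(s+1)\rceil+1$ expansions. Likewise, a semantic preprocessing run that solves $\Phi$ and a model of $\Phi$ can be computed from each other in polynomial time.*

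Section 5.1 goes from traces to models, along known lines. Sections 5.2 and 5.3 prove the converse, which is the substance of the theorem.

### 5.1 From Traces to Models

**Proposition 2.** *From a trace leading from $\Phi$ to $\Phi'$ and a certified model of $\Phi'$, a certified model of $\Phi$ can be computed in polynomial time. The same holds for semantic traces and uncertified models.*

*Proof.* We work backwards through the trace. Each step substitutes into the current certificate, which does not enlarge it, and then appends polynomially many gates and clauses. Let $M$ be the current substitution.

For (A) and (A\*) nothing changes. For (N), forget the gate assigned to a new existential variable, or substitute $0$ for a new universal one. For (E), append $M(C)$ to the derivation, where $C$ is the removed clause. It is an AT by Observation 1.

For (Q), assume that $l$ is a positive literal $e$, the other case being symmetric. Add gates that compute
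$$o=\bigwedge_{D\text{ a partner}}M(O(D,l)),\qquad g_e'=g_e\lor o,$$
and let $M'$ use $g'_e$ in place of $g_e$. The new gates depend only on universal variables to the left of $e$. We derive $M'(K)$ for each clause $K$ as follows.

- If $K$ is a remaining clause without $\bar e$, use $M(K)$ and $g_e\to g_e'$.
- If $K$ is a partner, split on $o$. When $o$ holds, the part $O(K,l)$ of $K$ is satisfied. Otherwise $g'_e=g_e$, and $M(K)$ applies.
- If $K=C$, the side-condition gives $M(C)\lor M(O(D,l))$ for every partner $D$. From these we derive $M(C)\lor o$, and then $M'(C)$.

For (X), substitute each universal $w$ for its copies $w^0,w^1$. For each existential $e$ in $\mathcal P_2$, add gates that make $g_e$ equal to $g_{e^0}$ when $u=0$ and to $g_{e^1}$ when $u=1$. For each clause $K$ and each $b\in\{0,1\}$, the $b$-th copy of $K$ yields $(u\ne b)\lor M(K)$ for the new substitution $M$. Resolving on $u$ gives $M(K)$.

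For semantic traces, use the same gates and omit the derivations. ∎

A formula with an empty matrix has a trivial certified model. So both (a) and (b) give (c).

### 5.2 Removing Clauses Along a Model

Suppose we want to remove a set of clauses $\chi$, and we know definitions $\Delta$ that make $\chi$ true. A QRAT proof would add $\Delta$, remove $\chi$ as implied, and remove $\Delta$ as blocked. A preprocessor cannot take the first step, because $\Delta$ is not implied.

The remedy is to add the disjunction of $\chi$ and $\Delta$, which is implied by $\chi$ and in turn implies it. Its clauses are no longer blocked, but they can still be removed by (Q), one definition at a time.

Let $\Delta=(\delta_1,\dots,\delta_q)$ define distinct existential variables $g_1,\dots,g_q$ of the prefix. Call $\Delta$ *ordered* if

- the blocks of $g_1,\dots,g_q$ never move to the left, and
- every input of $\delta_i$ is outer to $g_i$ and is not among $g_{i+1},\dots,g_q$.

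**Lemma 2.** *Consider $\mathcal P.\,\psi\land\chi$ and an ordered sequence $\Delta$ whose defined variables do not occur in $\psi$. Given a derivation from $\psi\land\Delta$ that contains all clauses of $\chi$, one can compute in polynomial time a sequence of steps (A), (E) and (Q) that turns the matrix into $\psi$. For semantic steps it suffices that $\psi\land\Delta\models\chi$.*

*Proof.* First add $K\lor C$ for all $K\in\chi$ and all clauses $C$ of $\Delta$. These clauses are subsumed, so (A) applies.

Next, remove each $K\in\chi$ as follows. For the clauses $E$ of the derivation, in order, add $K\lor E$. By Observation 1, each is an AT with respect to $\psi$, the clauses $K\lor C$, and those added before it. One of the added clauses is a second copy of $K$, so (E) removes the original. Then remove the added clauses in reverse order by (E). In the semantic case, $K$ can be removed at once.

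The matrix now consists of $\psi$ and the clauses $K\lor C$. For $i=q,\dots,1$, we remove those with $C\in\delta_i$ by (Q), taking for $l$ the literal of $g_i$ in $C$. Since $g_i$ does not occur in $\psi$, every partner has the form $D=K'\lor C'$ with $C'\in\delta_j$ and $j\le i$. There are two cases.

If $j=i$, then $C'$ contains $l$ or $\bar l$. It cannot contain $l$, because $D$ contains $\bar l$ and is not a tautology. So $C$ and $C'$ clash on an input of $\delta_i$, which is outer to $l$. Hence $K\cup C\cup O(D,l)$ is a tautology.

If $j<i$, then all literals of $C'$ are outer to $l$, because $\Delta$ is ordered. So $K\cup C\cup O(D,l)$ contains $K\cup C'$. This set is either a tautology or a clause that is still in the matrix.

In both cases the side-condition of (Q) holds. At the end only $\psi$ remains. ∎

Lemma 2 shows in passing that (c) gives (b). Insert each gate $g$ into the block $B(g)$ by (N), add the definitions $e\leftrightarrow g_e$ to the sequence, sort it by block, and apply the lemma with $\psi$ empty.

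### 5.3 Workspace from Universal Expansion

A preprocessing run cannot use (N), so the gates of the model must be stored in existing variables. Spare variables are needed in every block where the model does any computation.

Expanding a few variables creates many copies of each inner variable, but each copy has constraints of its own. The idea is to create *identical* copies. When an expansion duplicates a universal variable, each half of the matrix is independent of the other half's copy of it. Expanding that copy therefore duplicates the half without changing it, and Lemma 2 can then discard the duplicate.

**Proposition 3.** *From a certified model of $\Phi$ with $s\ge1$ gates, one can compute in polynomial time a preprocessing run that solves $\Phi$ with at most $2J+1$ expansions, where $J=\lceil\log(s+1)\rceil$. From an uncertified model, one can compute such a semantic run.*

*Proof.* Assume first that $\Phi=\mathcal P.\,\phi$ has more than $J+1$ universal variables, and let $u_0,\dots,u_J$ be the leftmost ones. Call an existential variable *early* if it is to the left of $u_J$, and *late* otherwise.

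*Expansion.* Expand $u_0$, duplicating $u_1,\dots,u_J$ and sharing the other universal variables. Then expand the $2J$ copies of $u_1,\dots,u_J$ from left to right, sharing all universal variables.

The matrix becomes a conjunction of copies $\phi_{\alpha,\beta}$ of $\phi$, for $\alpha\in\{0,1\}^{J+1}$ and $\beta\in\{0,1\}^J$. Here $\alpha$ is the assignment to $u_0,\dots,u_J$ that is applied in the copy. The tag $\beta$ records the values of the $J$ duplicates that belong to the other half of the first expansion. The copy $\phi_{\alpha,\beta}$ is $\phi$ under $\alpha$, with each existential $e$ renamed to $e^{\alpha,\beta}$. The total size is $O(s^2|\Phi|)$.

For a late $e$, all the variables $e^{\alpha,\beta}$ are distinct. For an early $e$, the variable $e^{\alpha,\beta}$ is determined by those bits of $\alpha$ and $\beta$ that belong to variables to the left of $e$. In both cases all copies of $e$ lie in one block. We call the variables $e^{\alpha,0}$ the *main* variables.

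*Discarding the duplicates.* Apply Lemma 2 with
$$\psi=\bigwedge_\alpha\phi_{\alpha,0},\qquad\chi=\bigwedge_{\alpha,\ \beta\ne0}\phi_{\alpha,\beta}.$$
The definitions are $e^{\alpha,\beta}\leftrightarrow e^{\alpha,0}$, one for each variable that is not main, sorted by block. These variables do not occur in $\psi$, and every clause of $\chi$ is an AT with respect to $\psi$ and the definitions.

Afterwards the matrix is $\psi$. For each $\alpha$ and each late $e$, the $2^J-1\ge s$ variables $e^{\alpha,\beta}$ with $\beta\ne0$ no longer occur in it.

*Following the model.* For each $\alpha$, substitute $\alpha$ into the certified model. Gates that depend only on $u_0,\dots,u_J$ become constant, and we replace them by their values.

For any other gate $g$, the block $B(g)$ consists of late variables. Choose $e$ in $B(g)$ and rename $g$ to one of the unused variables $e^{\alpha,\beta}$, using different variables for different gates.

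Now define each main variable $e^{\alpha,0}$ to equal the renamed gate $g_e$, or its constant value. If $e$ is early, then $g_e$ is constant, and its value depends only on the bits of $\alpha$ to the left of $e$. So a main variable that is common to several $\alpha$ receives a single definition.

Sort all these definitions by block. Within a block, put the gates first, in their original order, and the main variables last. The resulting sequence is ordered, for two reasons. If a gate $g'$ is an input of $g$, then $B(g')$ is not to the right of $B(g)$. Also, $B(g_e)$ is not to the right of $e$.

By Observation 1, the derivation in the certified model remains valid after substitution and renaming. Together with the definitions of the main variables, it yields every clause of $\phi_{\alpha,0}$. Apply Lemma 2 once more, with $\psi$ empty and $\chi=\bigwedge_\alpha\phi_{\alpha,0}$. The matrix becomes empty.

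If $\Phi$ has at most $J+1$ universal variables, expand all of them from left to right with sharing. Every gate is then constant under every $\alpha$, and the last stage applies directly.

For an uncertified model, use the semantic form of Lemma 2 throughout. ∎

This completes the proof of Theorem 2.

### 5.4 Formulas with Two Blocks

For $\forall\exists$ formulas the most basic forms of the rules are enough.

**Proposition 4.** *For $\forall\exists$ formulas, Theorem 2 holds even if all expansions share the universal variables and (Q) is restricted to BCE.*

*Proof.* Let $J$ be as above. If there are at most $J+1$ universal variables, the run of Proposition 3 already shares them. Otherwise expand $J$ of them with sharing. This gives $2^J$ copies $\phi_\alpha$ on disjoint sets of existential variables.

Fix an existential variable $e$, and eliminate $e^\alpha$ from each copy. To do so, add all resolvents on $e^\alpha$ by (A), and then remove the clauses containing it by (Q).

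Treat the copies one at a time by Lemma 2, with $\chi$ the current copy and $\psi$ the copies not yet treated. The gates of the model, restricted by $\alpha$, are stored in the $2^J-1\ge s$ variables $e^{\alpha'}$ with $\alpha'\ne\alpha$. The existential variables of $\phi_\alpha$, including $e^\alpha$, are defined by their gates. These definitions yield the clauses of $\phi_\alpha$, and hence also the resolvents.

It remains to replace (Q) by BCE. Suppose (Q) removes $C=l\lor C_0$. Since $l$ is in the last block, every other variable is outer to it. For each partner $D=\bar l\lor D_0$ that does not clash with $C_0$, do the following.

1. Add $C_0\lor D_0$. This is an AT with respect to the clauses other than $C$: under its negation, $D$ propagates $\bar l$, and the side-condition of (Q) gives a conflict.
2. Add the subsumed clauses $D\lor\bar k$ for $k\in C_0$.
3. Remove $D$, which is an AT with respect to the clauses added for it.

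Perform all the additions before any removal. Every clause containing $\bar l$ then clashes with $C_0$, so BCE removes $C$. Finally, restore the partners by (A), and remove the auxiliary clauses by (E). ∎

### 5.5 Consequences

Say that a proof system $R$ for true QCNFs *supports reconstruction* if two tasks can be done in polynomial time. The first is to produce an $R$-proof of a formula with an empty matrix. The second is to turn a preprocessing run from $\Phi$ to $\Phi'$, together with an $R$-proof of $\Phi'$, into an $R$-proof of $\Phi$.

**Corollary 2.** *QRAT satisfaction proofs support reconstruction, and every proof system that supports reconstruction polynomially simulates them.*

*Proof.* The first claim follows from Proposition 2 and Theorem 2. For the second, turn a QRAT satisfaction proof into a run that ends in the empty matrix, and reconstruct. ∎

The failure of term-resolution found in [19] is thus one case of a general fact: every calculus that does not simulate QRAT satisfaction proofs fails as well.

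**Corollary 3.** *All true QCNFs are solved by semantic preprocessing runs of polynomial size if and only if $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.*

*Proof.* By Theorem 2, the first statement says that all true QCNFs have models of polynomial size. If $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$, the lexicographically first winning strategy gives such a model.

Conversely, let $A\in\mathsf{PSPACE}$. For each input length, $\forall x\,\exists e.\,(e\leftrightarrow[x\in A])$ can be written as a true QCNF of polynomial size that begins with $\forall x\,\exists e$. In any model of it, the gate $g_e$ decides $A$ on that length. ∎

Finally, Proposition 1 and Theorem 2 show that $\Phi_n$ is solved by a preprocessing run of polynomial size with $O(\log n)$ expansions. The number of expansions in Corollary 1 is therefore optimal up to a constant factor. Moreover, by Corollary 3, a lower bound with a SAT oracle and unlimited expansions would separate $\mathsf{PSPACE}$ from $\mathsf{P/poly}$.

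## 6 Related Work

Model reconstruction for preprocessing is due to Janota, Grigore and Marques-Silva [19], and their lower bound for term-resolution was developed further in [20]. Heule, Seidl and Biere [18] introduced QRAT and showed how to extract Skolem functions from satisfaction proofs. Proposition 2 is their extraction together with a derivation of its correctness, in the manner of the simulation of DRAT by extended resolution [21]. We regard the equivalence of (b) and (c) in Theorem 2 as essentially known. The new part is that preprocessing runs simulate both.

For false formulas, the strength of QRAT has been studied by Chew and Clymo [11, 12] and by Chew and Heule [14]. In particular, universal expansion makes strategy extraction hard there [12]. SAT oracles were brought into QBF proof complexity by Beyersdorff, Hinde and Pich [6]. Extended QBF Frege is tied to $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$ in [4], and Chew [10] showed that extended Q-resolution with such an oracle is optimal among systems with strategy extraction. All these systems have an extension rule. Theorem 2 reaches the same strength without one.

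Lower bounds for QBF resolution with innermost extension variables appear in [5]. For propositional redundancy systems without new variables, exponential lower bounds are known when deletion is absent or restricted [9, 25, 26]. Whether DRAT without new variables simulates extended resolution was asked by Buss and Thapen [9] and is still open. Chi [15] shows that it amounts to a question about the number of variables in use at a time. Corollary 1 answers the analogous question for QRAT satisfaction proofs in the negative, with a tight trade-off.

Several ingredients are borrowed. That unused variables can serve as extension variables is the padding argument of [9], and eliminating a variable in order to reuse it appears in [9, 13, 15]. The clause splitting in Proposition 4 adapts [21], and the $O(m\log m)$ parity argument in Proposition 1 is in the spirit of [13]. The proof of Theorem 1 follows the pattern of Krajíček's depth separation [22]: replace variables by gadgets, simplify by a random restriction, and appeal to a bound for a weaker system. Its trade-off is the analogue for proofs of the trade-off between clauses and auxiliary variables in CNF encodings of parity [16, 24].

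## 7 Conclusions and Future Work

This paper determines how strong a certificate format must be in order to support preprocessing on true QBFs. With logarithmically many universal expansions, preprocessing is exactly as strong as QRAT, so no weaker format will do. With fewer expansions, it has exponential lower bounds, even when it is given arbitrary clause addition, a SAT oracle and a term-resolution solver.

The runs of Theorem 2 are constructed from a certificate, and they add subsumed clauses, which implementations have had no reason to do. Whether such additions can be guided by a useful heuristic is a practical question. On the theoretical side, it is open whether Theorem 2 holds for all prefixes when expansions must share every universal variable.

The lower bound uses the fact that satisfaction proofs never change the meaning of a universal variable. In a refutation, the variables of both players can be redefined. Extending Theorem 1 to that setting remains open, as does the propositional case of DRAT without new variables.
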